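# Waning immunity can produce any dynamics: universality of the SIRS model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time behaviour of epidemics with waning immunity above the endemic threshold. We prove that the autonomous, homogeneous, single-strain SIRS model with mass-action incidence is dynamically universal. Fix any $R_0>1$ and any vector field in any dimension. If the infectious period is short, there is a rate of loss of immunity, uniformly as close to a constant as we wish, for which every solution is asymptotically a superposition of oscillations whose intensities follow that vector field, up to an arbitrarily small $C^\ell$ error. In particular, the model can have chaotic attractors, or any number of stable limit cycles, while its endemic equilibrium is stable. By contrast, for the SIS model with memory of the last infection, we prove that every solution either has a finite outbreak or converges to the endemic equilibrium.

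## 1. Introduction

### 1.1 The question and previous results

Forien, Pang, Pardoux and Zotsa-Ngoufack [1] introduced a general epidemic model with varying infectivity and waning immunity. They found its endemic threshold and conjectured that, under appropriate assumptions, solutions above the threshold converge to the endemic equilibrium. Guérin and Zotsa-Ngoufack [2] added memory of the last infection. They gave a spectral criterion for local stability without memory, and left stability with memory open. The underlying question is what such an epidemic can do in the long run.

One of the simplest models in this class is

$$
\dot I=\beta SI-\nu I,\qquad (\partial_t+\partial_a)r=-h(a)\,r,\qquad r(t,0)=\nu I(t),\qquad S=1-I-\int_0^\infty r\,da. \tag{1}
$$

Here $r(t,a)$ is the density of immune individuals who recovered $a$ time units ago, and $h(a)$ is the rate at which they lose immunity. In the language of [1, 2], there is no memory, the infectivity is $\beta\mathbf 1_{a<T_I}$ and the susceptibility is $\mathbf 1_{a\ge T_I+T_R}$. The time $T_I$ is exponential with rate $\nu$, and $T_R$ is independent of it with hazard rate $h$. The state space is
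$$\mathcal X=\{(I,r)\in(0,1]\times L^1_+(\mathbb R_+): I+\textstyle\int r\le1\}.$$
When $R_0=\beta/\nu>1$ and $\inf h>0$, there is a unique endemic equilibrium $(I_*,r_*)$.

For $h\equiv1$, (1) is the classical SIRS equation, and this equilibrium is globally stable. Beyond that case, the following is known.

* There are sufficient conditions for local or global stability [3, 4], and periodic solutions can arise by Hopf bifurcation [5]. So the conjecture of [1] does need some assumption.
* In models of this type, numerical or asymptotic studies have found bistability [6, 7] and two coexisting stable cycles [8].
* Richer behaviour has been obtained by adding mechanisms: torus bifurcations with immune boosting [9], five limit cycles with nonlinear incidence [10], and chaos with seasonality and several pathogens [11].
* The memory-free SIS model with an arbitrary bounded infectious period is globally stable [12].

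To our knowledge, neither chaos nor an unbounded number of attractors has been proved for (1).

### 1.2 Results

Let $\mathbb D^n=\{z\in\mathbb C^n:\max_j|z_j|\le1\}$, and write $\rho=(|z_1|^2,\dots,|z_n|^2)$.

**Theorem 1 (universality).** *Fix $R_0>1$, $\eta\in(0,\frac12)$ and integers $n,\ell\ge1$. Let $X\in C^\infty([0,1]^n,\mathbb R^n)$ satisfy $X_j<0$ on the face $\{\rho_j=1\}$ for each $j$.*

*For every sufficiently large $\nu$ there is $\omega\in[1,\infty)^n$ such that, for every sufficiently small $\varepsilon>0$, there is a real-analytic $h$ with*
$$\sup_{a\ge0}|h(a)-1|<\eta$$
*for which (1), with $\beta=R_0\nu$, has the following properties.*

**(a) Exact reduction.** *A continuous map $\Xi:\mathcal X\to\mathbb R^d$, with first coordinate $\log(I/I_*)$, sends solutions of (1) to solutions of an analytic ODE, and sends the endemic equilibrium to $0$.*

**(b) Prescribed dynamics.** *There is a $C^{\ell+1}$ embedding $U:\mathbb D^n\to\Xi(\mathcal X)$ with $U(0)=0$ and forward invariant image, on which this ODE reads*
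$$
\dot z_j=z_j\big(\varepsilon\tilde X_j(\rho)+i\tilde\omega_j(\rho)\big)+\mathcal E_j(z). \tag{2}
$$
*The functions $\tilde X,\tilde\omega$ are real, $\mathcal E(z)=O(|z|^2)$, and*
$$\|\tilde X-X\|_{C^\ell}<\eta,\qquad \|\tilde\omega-\omega\|_{C^\ell}<\eta,\qquad \|\mathcal E\|_{C^\ell}\le\varepsilon^\ell .$$

**(c) Global attraction.** *For every solution of (1) in $\mathcal X$, there is a solution $z(t)\in\mathbb D^n$ of (2), defined for large $t$, such that $\Xi(I(t),r(t))-U(z(t))\to0$ exponentially.*

**(d) Prevalence.** *There is $\delta>0$ such that, on $U(\mathbb D^n)$,*
$$I/I_*=1+\delta\big(2\operatorname{Re}(z_1+\dots+z_n)+\psi(z)\big),\qquad \|\psi\|_{C^\ell}<\eta .$$

In the time $\varepsilon t$, and for $\ell\ge2$, the intensities $\rho_j$ follow the vector field $(2\rho_jX_j)_j$ up to a small error. On a ball inside the open cube this vector field is completely arbitrary. By (c), it governs the long-time behaviour of all solutions.

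**Corollary 2.** *Fix $R_0>1$, $\eta>0$ and $N\ge1$. For all large $\nu$, each of the following occurs in (1) for some $h$ with $\sup|h-1|<\eta$:*

1. *there are at least $N$ stable limit cycles;*
2. *there is an attractor of positive topological entropy, which attracts a nonempty open subset of $\mathcal X$ and on which every orbit has a positive Lyapunov exponent.*

*In both cases the endemic equilibrium is locally exponentially stable.*

Thus monotone waning, a waning rate uniformly close to a constant, and linear stability do not together imply convergence, for any value of $R_0$.

These are existence results. The oscillations we construct are small and slowly modulated. The function $h$ is finely tuned and oscillates at frequencies of order $\sqrt\nu$, so we claim closeness to $1$ only in the uniform norm. As in the classical SIRS model, the durations are unbounded, so the boundedness hypotheses used for local stability in [2] do not hold.

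Our last result shows that memory alone creates no such behaviour. Let $(\Theta,\pi)$ be a probability space of traits. Let $K(\theta,\theta')>0$ be a Markov transition density with respect to $\pi$, which leaves $\pi$ invariant and satisfies $K(\theta,\theta')\le\bar K(\theta')$ for some $\bar K\in L^1(\pi)$. These are the kernel hypotheses of [2], with the invariant law as reference measure. Write $K^*s(\theta')=\int K(\theta,\theta')s(\theta)\,\pi(d\theta)$.

An infection with trait $\theta$ has infectivity $\beta$, lasts a time $T(\theta)>0$, and is followed by full susceptibility. Assume $\bar T=\int T\,d\pi<\infty$. Let $u(t,a,\theta)$, for $a<T(\theta)$, be the density of infected individuals and $s(t,\theta)$ that of susceptible ones. The model of [2] becomes
$$
(\partial_t+\partial_a)u=0,\qquad u(t,0,\cdot)=FK^*s,\qquad \partial_ts=u(t,T(\theta),\theta)-Fs, \tag{3}
$$
where $F=\beta I$ and $I=\iint u\,da\,d\pi=1-\int s\,d\pi$. Put $R_0^*=\beta\bar T$ and $\mathsf d(v,w)=v\log(v/w)-v+w$.

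**Theorem 3 (SIS with memory).** *Let $R_0^*>1$ and let the initial densities be bounded. Then*
$$\mathcal H=\iint\mathsf d(u,I/\bar T)\,da\,d\pi+\int\mathsf d(s,1/R_0^*)\,d\pi$$
*is nonincreasing. Either $\int_0^\infty I\,dt<\infty$, or $(u,s)$ converges in $L^1$ to the endemic equilibrium $u=(1-1/R_0^*)/\bar T$, $s=1/R_0^*$. Convergence holds whenever $\mathcal H(0)<\mathsf d(1,1/R_0^*)$.*

The functional $\mathcal H$ vanishes only at the endemic equilibrium. That equilibrium is therefore asymptotically stable under perturbations of small entropy, for every memory kernel. This answers the stability question of [2] for the SIS models (3).

### 1.3 Method

Known realization theorems for delay equations [13, 14] obtain prescribed normal forms by choosing the nonlinearity. In (1) the nonlinearity is fixed. Only a linear kernel is free, and it must be positive and decreasing.

We construct a kernel that dissipates energy at every frequency except finitely many, namely $n$ basic frequencies and their low-order integer combinations. A Popov-type Lyapunov function shows that this model is globally stable. An identity modelled on the Manley–Rowe relations of circuit theory [15] then shows that the dissipation at the combination frequencies controls every coefficient of the amplitude equations. A small change of kernel therefore produces any amplitude equation, while all solutions are still drawn to the centre manifold.

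## 2. Reduction to an ODE

Call $(c,Q)$ *admissible* if $c>0$ and $Q(a)=Ce^{aA}B$, where $A$ is a real matrix, $B$ a column and $C$ a row, the pair $(A,B)$ is controllable, and
$$\|e^{aA}\|=O(e^{-a}),\qquad \inf_{a\geq0} e^aQ(a)>0,\qquad -Q'/Q\ge\tfrac12 .$$
Let $\hat Q(s)=C(s-A)^{-1}B$ be the Laplace transform of $Q$, and set
$$Z(s)=s+c+\hat Q(s),\qquad D(v)=\operatorname{Re}Z(iv)\quad(v\in\mathbb R).$$
An admissible pair defines a model (1) by
$$
h=-Q'/Q,\qquad \nu=Q(0)/c,\qquad \beta=\nu+Z(0). \tag{4}
$$
Its endemic equilibrium is $I_*=c/\beta$, $r_*=Q/\beta$. Define $\Xi(I,r)=(y,\xi)$ by
$$y=\log(I/I_*),\qquad \xi=\beta\int_0^\infty\frac{e^{aA}B}{Q(a)}\,(r-r_*)(a)\,da .$$
The function $e^{aA}B/Q(a)$ is bounded, so $\Xi$ is continuous.

**Lemma 4.** *Along solutions of (1),*
$$
\dot y=-cx-C\xi,\qquad \dot\xi=A\xi+Bx,\qquad\text{where } x=e^y-1. \tag{5}
$$
*The set $\Xi(\mathcal X)$ contains a neighbourhood of $0$. There is a compact set $\mathcal K$ in which the image of every solution eventually stays. The neighbourhood and $\mathcal K$ can be chosen uniformly under small changes of $C$ that preserve admissibility.*

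*Proof.* The function $\phi=e^{aA}B/Q$ satisfies $\phi'-h\phi=A\phi$. Hence
$$\frac d{dt}\int\phi\,(r-r_*)=A\int\phi\,(r-r_*)+\nu(I-I_*)\frac{B}{Q(0)} .$$
Since $\beta\nu I_*=Q(0)$, this is the equation for $\xi$. Also $\dot y=-\beta(I-I_*)-\beta\int(r-r_*)=-cx-C\xi$.

By controllability, $\Gamma=\int_0^\infty e^{aA}BB^Te^{aA^T}da$ is invertible. For small $(y,\xi)$, the state
$$I=I_*e^y,\qquad r(a)=r_*(a)\big(1+B^Te^{aA^T}\Gamma^{-1}\xi\big)$$
lies in $\mathcal X$ and has image $(y,\xi)$.

On $\mathcal X$, $\xi$ is bounded and $y$ is bounded above. To bound $y$ below, choose $\iota>0$ with $\beta(1-(2+2\nu)\iota)>\nu$, and $L$ with $e^{-L/2}\le\iota$. The mass $R=\int r$ satisfies $\dot R\le\nu I-R/2$. If $I\le\iota$ on $[t-L,t]$, then $R(t)\le(1+2\nu)\iota$, so $\dot y(t)$ exceeds a positive constant. Thus $I\ge\iota$ at some time. Since $\dot y\ge-\nu$ always, $I\ge\iota e^{-\nu L}$ from then on. All these bounds are uniform under small changes of $C$. ∎

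The linearization of (5) at $0$ has characteristic polynomial $\det(s-A)\,Z(s)$.

**Lemma 5.** *If $D\ge0$ on $\mathbb R$, then $0$ is globally asymptotically stable for (5).*

*Proof.* Suppose first that the realization $(A,B,C)$ is minimal. In the right half-plane, $\operatorname{Re}(c+\hat Q)$ is the Poisson integral of $D$, so it is positive. The positive real lemma [16, Lemma 6.2] gives a positive definite matrix $\Sigma$, a matrix $L$ and a vector $w$ with
$$\Sigma A+A^T\Sigma=-L^TL,\qquad \Sigma B=C^T-L^Tw,\qquad |w|^2=2c .$$
The function $E=e^y-1-y+\frac12\xi^T\Sigma\xi$ is proper and positive definite, and $\dot E=-\frac12|L\xi+wx|^2$. By LaSalle's principle, it suffices to show that a bounded entire solution with $L\xi+wx\equiv0$ is zero.

On such a solution $x$ is a linear function of $\xi$, so $\xi$ is a bounded entire solution of a linear ODE with constant coefficients. Thus $\xi$, $x$ and $\dot y$ are finite sums of exponentials $e^{i\lambda t}$ with real $\lambda$. If $x$ is nonconstant, then so is $\dot y$, because $y$ is bounded. The top frequency of $(1+x)\dot y$ then exceeds that of $x$, which contradicts $\dot x=(1+x)\dot y$. So $x$ is constant, $\xi=-A^{-1}Bx$ and $Z(0)x=0$. Hence the solution is zero.

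A controllable realization that is not minimal adds to the minimal system a stable linear equation driven by it. This preserves global asymptotic stability. ∎

## 3. The amplitude equations

Call an admissible pair *critical* if the zeros of $Z$ in $\operatorname{Re}s\ge0$ are simple zeros $\pm i\omega_1,\dots,\pm i\omega_n$, with the $\omega_j>0$ rationally independent.

Let $C$ depend affinely on a finite-dimensional parameter $W$, and suppose the pair is critical at $W=0$. We use the following standard forms of the centre manifold and normal form theorems [17, 18]. Fix an integer $M$.

**(F1)** For small $W$ there are embeddings $U_W$ of a fixed ball around $0\in\mathbb C^n$, with $U_W(0)=0$, jointly of any prescribed finite smoothness. Their images are locally invariant, and on them (5) reads
$$
\dot z_j=z_j\big(\mu_j(\rho;W)+iw_j(\rho;W)\big)+O(|z|^{2M+2}). \tag{6}
$$
Here $\mu_j,w_j$ are real polynomials in $\rho$ of degree at most $M$, with coefficients that are $C^1$ in $W$. At $W=0$ and $\rho=0$ we have $\mu=0$ and $w=\omega$. The remainder estimate is uniform in $W$ and can be differentiated $2M+2$ times in $z$.

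**(F2)** Given $r_1>0$, there is a neighbourhood $\mathcal U$ of $0$ with the following property for all small $W$. Every solution that eventually stays in $\mathcal U$ converges exponentially to a solution $U_W(z(t))$ with $|z(t)|<r_1$ for large $t$. Moreover, an attractor of (6) near $0$ is an attractor of (5).

The critical eigenvectors have the form $(1,(\lambda-A)^{-1}B)$. We may therefore normalize the coordinates so that
$$
x=\sum_j(z_j+\bar z_j)+O(|z|^2). \tag{7}
$$

For the rest of this section $W=0$. For $k\in\mathbb Z^n$ put
$$|k|=\sum_j|k_j|,\qquad z^{[k]}=\prod_{k_j>0}z_j^{k_j}\prod_{k_j<0}\bar z_j^{\,-k_j}.$$
Let $\alpha_k$ be the Taylor coefficient of $z^{[k]}$ in $x$, and let $H(s)=Z(s)/s$.

**Lemma 6.** *Let $(c,Q)$ be critical and $2\le N\le M$.*

*(i) For $2\le|k|\le N$ we have $\alpha_k=g_k/H(ik\cdot\omega)$. Here $g_k$ is a universal nonzero polynomial, with nonnegative rational coefficients, in the numbers $1/H(ik'\cdot\omega)-1$, where $z^{[k']}$ ranges over the proper divisors of $z^{[k]}$ of degree at least $2$.*

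*(ii) Suppose that $D$ vanishes to order at least $N$ at $k\cdot\omega$ whenever $1\le|k|<N$. Then $\kappa_j=Z'(i\omega_j)$ is real and nonzero, and*
$$
\frac{2\kappa_j}{\omega_j}\,\rho_j\mu_j(\rho)=-\sum_{|k|=N}k_j\,\frac{D(k\cdot\omega)}{k\cdot\omega}\,|\alpha_k|^2\,|z^{[k]}|^2+O(|\rho|^{N+1}). \tag{8}
$$

*Proof.* We work with Taylor polynomials in $z,\bar z$, modulo terms of degree greater than $2N$. Give the monomial $z^p\bar z^q$ the weight $p-q\in\mathbb Z^n$, and let $f_k$ denote the part of $f$ of weight $k$. It is $z^{[k]}$ times a polynomial in $\rho$. Since $x$ is real, $x_{-k}=\overline{x_k}$.

Let $V$ be differentiation along (6). It preserves weights. On weight $k$ we have $V=ik\cdot\omega+V_1+V_2$, where
$$V_1=\text{multiplication by } ik\cdot(w(\rho)-\omega),\qquad V_2=\sum_j\mu_j(\rho)\,(z_j\partial_{z_j}+\bar z_j\partial_{\bar z_j}).$$
Both $V_1$ and $V_2$ raise degrees by at least $2$. So any rational function that is regular at $ik\cdot\omega$ can be applied to $V$ on weight $k$, by a finite Taylor series.

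By (5), $\xi_k=(V-A)^{-1}Bx_k$ and $Vy_k=-(c+\hat Q(V))x_k$. For $k\ne0$ the operator $V$ is invertible on weight $k$, and we obtain
$$
H(V)x_k=(x-y)_k . \tag{9}
$$

(i) Let $g_k$ be the coefficient of $z^{[k]}$ in $x-y=\sum_{p\ge2}y^p/p!$. The lowest-degree term of (9) gives $H(ik\cdot\omega)\alpha_k=g_k$. For $|k|\ge2$, criticality gives $H(ik\cdot\omega)\ne0$, so the coefficient of $z^{[k]}$ in $y$ is $(1/H(ik\cdot\omega)-1)g_k$. For $|k|=1$ this coefficient is $1$. Every divisor of $z^{[k]}$ has the form $z^{[k']}$, and the claim follows by induction on $|k|$.

(ii) Since $D'(\omega_j)=-\operatorname{Im}Z'(i\omega_j)=0$ and the zero is simple, $\kappa_j$ is real and nonzero.

The operator $\partial_j=z_j\partial_{z_j}-\bar z_j\partial_{\bar z_j}$ is a derivation, and it multiplies weight $k$ by $k_j$. Since $x-y=x-\log(1+x)$ is a power series in $x$, the product $(x-y)\,\partial_jx$ is $\partial_j$ of a power series in $x$. Its part of weight $0$ therefore vanishes. With (9), this gives the key identity
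$$
\sum_{k\ne0}k_j\,x_{-k}\,H(V)x_k=0 . \tag{10}
$$

Suppose that $\mu=O(|\rho|^{l-1})$ for some $2\le l\le N$. This holds for $l=2$. Expand $H(V)$ in words in $V_1$ and $V_2$, and compute (10) modulo degrees greater than $2l$.

The operator $V_2$ raises degrees by at least $2l-2$, and $x_{\pm k}$ has no terms of degree below $|k|$. So a word containing $V_2$ contributes only if it is $V_2$ itself and $k=\pm e_j$. The total contribution of these words is
$$\big(H'(i\omega_j)-H'(-i\omega_j)\big)\rho_j\mu_j=\frac{2\kappa_j}{i\omega_j}\rho_j\mu_j .$$
The words without $V_2$ contribute $\sum_kk_jH(ik\cdot w(\rho))|x_k|^2$. Pairing $k$ with $-k$ leaves only the odd part of $v\mapsto H(iv)$, which is $D(v)/(iv)$. Hence
$$\frac{2\kappa_j}{\omega_j}\rho_j\mu_j=-\sum_{k\ne0}k_j\frac{D(k\cdot w(\rho))}{k\cdot w(\rho)}|x_k|^2+O(|\rho|^{l+1}).$$

Terms with $|k|<N$ are $O(|\rho|^{N+1})$ by the hypothesis on $D$. So are terms with $|k|>N$, because $|x_k|^2=O(|\rho|^{|k|})$. The terms with $|k|=N$ give the sum in (8), up to $O(|\rho|^{N+1})$. If $l<N$, we conclude that $\mu=O(|\rho|^l)$, and the induction continues. At $l=N$ we obtain (8). ∎

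## 4. A critical kernel close to the exponential

**Proposition 7.** *Fix $n\ge1$, $m\ge2$, $R_0>1$ and $\eta\in(0,\frac12)$. For every large $\Omega$ there is a critical pair $(c,Q)$, with frequencies $\omega_j\in(\Omega,2\Omega)$, such that:*

1. *The model (4) has reproduction number $R_0$ and satisfies $\sup|h-1|\le\eta/4$. Its recovery rate is $(1+o(1))\,\Omega^2/(R_0-1)$ as $\Omega\to\infty$.*
2. *$\hat Q$ has a simple pole at $-1$, and its other poles lie on $\operatorname{Re}s=-2$.*
3. *$D$ vanishes to order $2m$ at $k\cdot\omega$ for $1\le|k|\le m$, and is positive elsewhere.*
4. *$\kappa_j>0$ for all $j$, and $\alpha_k\ne0$ for $2\le|k|\le m+1$.*

*Proof.* **Construction.** We prescribe $D$ and recover $Q$ from it. Put
$$\chi(u)=\Big(\frac{u^2}{u^2+4}\Big)^m,\qquad b(u)=\frac{(u-1)^2}{(u^2+4)^2},$$
$$\gamma=-\frac1\pi\int_{\mathbb R}\frac{\chi(u)b(u)}u\,du=\frac2\pi\int_{\mathbb R}\frac{\chi(u)\,du}{(u^2+4)^2}>0 .$$
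Choose $\varpi_1,\dots,\varpi_n\in(1,2)$ algebraically independent over $\mathbb Q$ and close to $1$. How close will depend only on $n,m,\eta$. Put $\omega=\Omega\varpi$ and
$$\mathcal F=\{k\cdot\varpi:1\le|k|\le m\},\qquad \Pi(v)=\prod_{\sigma\in\mathcal F}\chi(v-\Omega\sigma).$$
The set $\mathcal F$ is symmetric and avoids $0$ and $\pm1$.

Let $c_0=R_0-1$. For $c\in[c_0/2,2c_0]$ and $t\in[0,1]^n$, define
$$D(v)=\Pi(v)\Big[c+\frac{\Omega^2}{1+v^2}+\Omega\sum_jt_j\big(b(v-\omega_j)+b(-v-\omega_j)\big)\Big],$$
$$Q(a)=\frac1\pi\int_{\mathbb R}(D(v)-c)\,e^{iva}\,dv\qquad(a\ge0).$$
The function $D$ is even and rational, and $D-c=O(v^{-2})$. So $Q$ is real, and Fourier inversion gives $\operatorname{Re}Z(iv)=D(v)$. Property 3 is clear. Below, $O(\cdot)$ refers to $\Omega\to\infty$ with $\varpi$ fixed, uniformly in $c$ and $t$.

**Size of $Q$.** The poles of $D$ in the upper half-plane are $i$ and the points $\Omega\sigma+2i$, $\sigma\in\mathcal F$. By residues,
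$$Q(a)=\Pi(i)\,\Omega^2e^{-a}+\sum_{\sigma\in\mathcal F}Q_\sigma(a),\qquad Q_\sigma(a)=\frac1\pi\oint_{|u-2i|=1}D(\Omega\sigma+u)\,e^{i(\Omega\sigma+u)a}\,du .$$
Here $\Pi(i)=1+O(\Omega^{-2})$ is real. This gives property 2.

On the circle of integration, $|e^{iua}|\le e^{-a}$ and
$$
D(\Omega\sigma+u)=\begin{cases}\Omega t_j\,\chi(u)b(\pm u)+O(1),&\sigma=\pm\varpi_j,\\ O(1),&\text{otherwise.}\end{cases} \tag{11}
$$
Differentiating $Q_\sigma$ multiplies the integrand by $i(\Omega\sigma+u)$. Hence, uniformly in $a\ge0$,
$$
Q(a)=\Omega^2e^{-a}\big(1+O(\Omega^{-1})\big),\qquad \Big|\frac{Q'(a)}{Q(a)}+1\Big|\le C_m\sum_jt_j+O(\Omega^{-1}), \tag{12}
$$
where $C_m$ depends only on $m$.

**Placing the zeros.** The Laplace transform of $Q_\sigma$ is obtained by replacing the exponential in its integrand by $1/(s-i\Omega\sigma-iu)$. By (11), for each fixed real $\sigma'$ we have $\hat Q_\sigma(i\Omega\sigma')=O(1)$, unless $\sigma'=\sigma=\pm\varpi_j$. Moreover,
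$$\hat Q_{\varpi_j}(i\omega_j)=\frac{i\Omega t_j}\pi\oint\frac{\chi(u)b(u)}u\,du+O(1)=-i\gamma\Omega t_j+O(1).$$
Thus, for each fixed $\sigma>0$,
$$
\frac{Z(i\Omega\sigma)}{i\Omega}=\sigma-\frac1\sigma-\gamma\sum_jt_j\mathbf 1_{\sigma=\varpi_j}+O(\Omega^{-1}). \tag{13}
$$

Since $D(\omega_j)=0$, the conditions $Z(i\omega_j)=0$ are $n$ real affine equations in $t$. By (13), for large $\Omega$ they have a unique solution. It is continuous in $c$ and satisfies
$$t_j=(\varpi_j-1/\varpi_j)/\gamma+O(\Omega^{-1}).$$
If $\varpi$ is close enough to $(1,\dots,1)$, this solution lies in $(0,1)^n$, and (12) gives $\sup|h-1|\le\eta/4$. We fix this $t$. With a minimal realization of $\hat Q$, the pair $(c,Q)$ is admissible.

**Adjusting $R_0$.** We have $Z(0)=D(0)=\Omega^2(1+o(1))$. By (4) and (12), the reproduction number is $1+cZ(0)/Q(0)=1+c\,(1+o(1))$. By the intermediate value theorem it equals $R_0$ for some $c=c_0+o(1)$. This proves property 1.

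**Criticality.** As in Lemma 5, $\operatorname{Re}Z>0$ in the open right half-plane. Near a zero $s_0$ on the imaginary axis, write $Z(s)\sim\kappa(s-s_0)^p$. Positivity on a half-plane forces $p=1$ and $\kappa>0$. By property 3, such zeros lie in $i\Omega\mathcal F$. By (13), they are exactly $\pm i\omega_j$. So the pair is critical and $\kappa_j>0$.

**The coefficients $\alpha_k$.** By (13), for $|k'|\ge2$,
$$\frac1{H(ik'\cdot\omega)}-1\longrightarrow\frac1{(k'\cdot\varpi)^2-1}\qquad(\Omega\to\infty).$$
So the number $g_k$ of Lemma 6(i) converges to the value at $\varpi$ of a rational function with rational coefficients. Evaluate this function at the point $(\operatorname{sgn}k_j)_j$. There every relevant denominator equals $|k'|^2-1>0$, so the value is positive. The function is therefore not identically zero, and by algebraic independence it does not vanish at $\varpi$. Hence $\alpha_k\ne0$ for large $\Omega$. ∎

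## 5. Proof of Theorem 1

**Step 1: a polynomial target.** Choose a polynomial map $Y^0$ with $\|Y^0-X\|_{C^\ell}<\eta/4$ and $Y^0_j<0$ on the face $\{\rho_j=1\}$. Put
$$Y_j=Y^0_j-q^{-\ell-1}\rho_j^{\,q}.$$
For large $q>\deg Y^0$ we have $\|Y-X\|_{C^\ell}<\eta/2$ on the cube. On the whole orthant we also have
$$
Y_j(\rho)<0\quad\text{whenever }\rho_j=\max_i\rho_i\ge1 . \tag{14}
$$
Indeed, by continuity $Y_j^0<0$ when $1\le\rho_j=\max_i\rho_i\le1+\epsilon_0$, for some $\epsilon_0>0$. Beyond that range the added term dominates once $q$ is large.

Set $m=q+1$ and $M=\ell m+1$. Take $(c,Q)$ from Proposition 7 with $\Omega=\sqrt{(R_0-1)\nu}$. Its recovery rate is $\nu'=(1+o(1))\nu$; we correct this in Step 6.

**Step 2: perturbations.** Let $\mathcal W$ be the space of functions
$$W(s)=\frac{s\,P(s)}{(s+3)^{J+3}},\qquad P\text{ a real polynomial of degree at most }J .$$
Take $J$ large. By Hermite interpolation, the $2m$-jets of $W$ at the points $ik\cdot\omega$, $1\le|k|\le m$, can then be prescribed freely, subject only to conjugation symmetry.

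Define $Q_W$ by $\hat Q_W=\hat Q+W$. Since $W(0)=0$ and $W(s)=O(s^{-2})$ at infinity, $Z(0)$ and $Q(0)$ are unchanged. So are the transmission and recovery rates in (4).

Add to the minimal realization of $\hat Q$ a controllable Jordan block of size $J+3$ with eigenvalue $-3$. The two spectra are disjoint, so we obtain a single controllable pair $(A,B)$ that realizes every $Q_W$, with $C$ affine in $W$. For small $W$, the pair $(c,Q_W)$ is admissible and $\sup|h-1|<\eta/2$. Lemma 4 gives (a).

**Step 3: every amplitude equation occurs.** Let $\Phi(W)$ be the part of $\mu(\cdot\,;W)$ of degree at most $m-1$. Thus $\Phi$ is a $C^1$ map into the space of polynomial maps $\mathbb R^n\to\mathbb R^n$ of degree at most $m-1$. Lemma 6(ii) with $N=m+1$ gives $\Phi(0)=0$.

We claim that $d\Phi(0)$ is onto. It suffices to show the following for each $1\le N\le m$: every homogeneous polynomial map of degree $N-1$ agrees, up to terms of higher degree, with an element of the range.

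For $N=1$, note that $\mu_j(0;W)$ is the real part of the zero of $Z+W$ near $i\omega_j$. Its derivative in the direction $W$ is $-\operatorname{Re}W(i\omega_j)/\kappa_j$. These $n$ numbers are arbitrary.

For $N\ge2$, take $W$ vanishing to order $2m$ at $ik\cdot\omega$ for $1\le|k|<N$. For small real $p$, the function $Z+pW$ is critical with the same $\omega$ and $\kappa$, and Lemma 6(ii) applies to it. Differentiate (8) at $p=0$, using $D(k\cdot\omega)=0$ for $|k|=N$. The derivative $\mu'=d\Phi(0)W$ satisfies
$$\Big(\frac{2\kappa_j}{\omega_j}\rho_j\mu_j'\Big)_{j}=-\sum_{|k|=N}\frac{\operatorname{Re}W(ik\cdot\omega)}{k\cdot\omega}\,|\alpha_k|^2\,|z^{[k]}|^2\,k+O(|\rho|^{N+1}).$$
The terms $k$ and $-k$ are equal. Since $\alpha_k\ne0$, the coefficient of each pair $\pm k$ can be chosen freely.

Fix $e\in\mathbb Z_{\ge0}^n$ with $|e|=N$. We have $|z^{[k]}|^2=\rho^e$ exactly when $k=(\pm e_1,\dots,\pm e_n)$. These vectors span all coordinate directions $j$ with $e_j\ge1$. So we can put any monomial of degree $N$ divisible by $\rho_j$ in the $j$-th component, and zero in the others. This proves the claim.

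**Step 4: rescaling.** Put $\delta=\varepsilon^{1/(2m-1)}$. The polynomial $\varepsilon Y(\rho/\delta^2)$ has degree $m-1$ and coefficients $O(\delta)$. By the implicit function theorem, for small $\varepsilon$ there is $W=O(\delta)$ with
$$\Phi(W)(\rho)=\varepsilon Y(\rho/\delta^2).$$
This $W$ defines $h$. Put $U(z)=U_W(\delta z)$. By Lemma 4, $U(\mathbb D^n)\subset\Xi(\mathcal X)$.

In the rescaled variable, (6) takes the form (2). On each fixed bounded set, the following estimates hold in $C^\ell$:
$$
\tilde X=Y+O(\delta^{2m}/\varepsilon)=Y+O(\delta),\qquad \tilde\omega=\omega+O(\delta),\qquad \mathcal E=O(\delta^{2M+1})=o(\varepsilon^\ell). \tag{15}
$$
By (14), $\mathbb D^n$ is forward invariant. This proves (b), and (7) gives (d).

**Step 5: global attraction.** Return to the unscaled variable of (6). At $W=0$, multiply (8), with $N=m+1$, by $\omega_j$ and sum over $j$:
$$2\sum_j\kappa_j\rho_j\mu_j=-\sum_{|k|=m+1}D(k\cdot\omega)\,|\alpha_k|^2\,|z^{[k]}|^2+O(|\rho|^{m+2}).$$
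By Proposition 7, every coefficient $D(k\cdot\omega)|\alpha_k|^2$ is positive. So the leading term is at most a negative multiple of $|\rho|^{m+1}$. By continuity, this remains true of the part of degree $m+1$ for small $W$.

Let $\Lambda=\sum_j\kappa_j\rho_j$. It follows that there are $r_1,\gamma_1>0$, independent of small $\varepsilon$, such that for our choice of $W$
$$\dot\Lambda\le2\varepsilon\sum_j\kappa_j\rho_jY_j(\rho/\delta^2)-\gamma_1|\rho|^{m+1}\qquad\text{when }|z|<r_1 .$$
The leading part of $\sum_j\kappa_j\rho_jY_j(\rho)$ is a negative multiple of $\sum_j\kappa_j\rho_j^{q+1}$. So the first term on the right is negative when $\Lambda\ge\Lambda_0\delta^2$, for a constant $\Lambda_0$ independent of $\varepsilon$.

Consequently, every solution of (6) that stays in $\{|z|<r_1\}$ eventually stays in $\{\Lambda\le\Lambda_0\delta^2\}$. After rescaling, this is a fixed compact set. On it, (14) and (15) show that $\max_j\rho_j$ decreases at a rate bounded below as long as it is at least $1$. So the solution enters $\mathbb D^n$.

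It remains to bring every solution of (1) near $0$. Take $\mathcal U$ from (F2) for this $r_1$, and $\mathcal K$ from Lemma 4. At $W=0$, Lemma 5 gives a time $T$ at which the flow maps $\mathcal K$ into the interior of $\mathcal U$. By continuous dependence the same holds for small $W$. A solution that lies in $\mathcal K$ for all $t\ge t_0$ therefore lies in $\mathcal U$ for all $t\ge t_0+T$. Now (F2) and the previous paragraph give (c).

**Step 6: the exact value of $\nu$.** Speed up time by the factor $\lambda=\nu/\nu'$, which tends to $1$ as $\nu\to\infty$. The recovery rate becomes $\nu$ and $R_0$ is unchanged. The waning rate becomes $\lambda h(\lambda a)$, which is within $\eta$ of $1$ for large $\nu$. In (2), the quantities $\varepsilon,\omega,\tilde\omega,\mathcal E$ are multiplied by $\lambda$, and (15) still gives the stated bounds. ∎

## 6. Proof of Corollary 2

We may decrease $\eta$. Take $\ell=4$. In both cases we choose $X_j(0)<0$ for all $j$. Then all eigenvalues of (5) at $0$ have negative real part, so $0$ is exponentially stable. This carries over to (1), because
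$$\|r(t)-r_*\|_1\le e^{-t/2}\|r(0)-r_*\|_1+\nu\int_0^te^{-(t-t')/2}|I(t')-I_*|\,dt' .$$
The same estimate holds for the difference of any two solutions. So the long-time behaviour of $r$ is determined by that of $I$. By (F2) and the continuity of $\Xi$, each attractor of (2) attracts a nonempty open subset of $\mathcal X$.

**Limit cycles.** Take $n=1$, and let $X$ be negative at $0$ and $1$, with exactly $2N$ zeros, all simple. At $N$ of them $X'<0$. Near such a zero, use $\theta=\arg z$ as time:
$$\frac{d\rho}{d\theta}=\varepsilon\Big(\frac{2\rho\tilde X(\rho)}{\tilde\omega(\rho)}+O_{C^1}(\varepsilon^3)\Big).$$
Fix a small interval around the zero. For small $\eta$ and $\varepsilon$, the right side points inward at the endpoints and has negative $\rho$-derivative. So the return map is a contraction of this interval, and its fixed point is a stable limit cycle.

**Chaos.** We use the suspension of the Smale–Williams solenoid, embedded in dimension four as in [19]. This is a smooth vector field $G$ on $(0,1)^4$ with a cross-section $\mathbb S=(\mathbb R/\mathbb Z)\times\mathbb D^1$. Its return map is an embedding of $\mathbb S$ into its interior, of the form
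$$f(\vartheta,\zeta)=(2\vartheta,f_2(\vartheta,\zeta)),\qquad \|\partial_\zeta f_2\|\le\tfrac12 .$$
Choose $X$ with $2\rho_jX_j=G_j$ near the forward orbit of $\mathbb S$, and with $X_j=-1$ near the boundary of the cube.

Write $z_j=\sqrt{\rho_j}\,e^{i\varphi_j/\varepsilon^2}$ and use the time $\varepsilon t$. Near the forward orbit of $\mathbb S$, equation (2) is then $C^1$-close to
$$\rho'=G(\rho),\qquad \varphi'=0 .$$
The error is $O(\eta)+O(\varepsilon|\omega|)$, uniformly in $\varphi\in\mathbb R^4$. Choose $\eta$ small, then $\nu$ large, then $\varepsilon$ small. The return map $\mathcal P$ sends $\mathbb S\times\mathbb T^4$ into its interior, and in these coordinates it is as $C^1$-close to $f\times\mathrm{id}$ as we wish. Let $\mathcal A=\bigcap_{p\ge0}\mathcal P^p(\mathbb S\times\mathbb T^4)$ be its attractor.

Fix $L>\sup|\partial_\vartheta f_2|$. The cone $|(d\zeta,d\varphi)|\le L|d\vartheta|$ is strictly invariant under $f\times\mathrm{id}$, which doubles $d\vartheta$. So the cone is invariant under $\mathcal P$, and in it $\mathcal P$ multiplies $|d\vartheta|$ by at least $3/2$. Every orbit therefore has a positive Lyapunov exponent.

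Finally, write $\vartheta\circ\mathcal P=2\vartheta+g$, with $g$ real, continuous and small. The continuous map
$$\bar\vartheta=\vartheta+\sum_{p\ge0}2^{-p-1}\,g\circ\mathcal P^p \pmod 1$$
satisfies $\bar\vartheta\circ\mathcal P=2\bar\vartheta$. It is homotopic to $\vartheta$, hence onto. It therefore maps each of the nested compact sets $\mathcal P^p(\mathbb S\times\mathbb T^4)$ onto the circle, and so it maps $\mathcal A$ onto the circle. The doubling map is thus a factor of $\mathcal P|_{\mathcal A}$, which has entropy at least $\log2$. Return times are bounded, so the flow has positive entropy. ∎

## 7. Proof of Theorem 3

Write $S=1-I$, and let $v(t,\theta)=u(t,T(\theta),\theta)$ be the recovery flux. The operator $K^*$ is a contraction of $L^\infty(\pi)$, so by Gronwall's lemma the densities are bounded on bounded time intervals. If $I$ ever vanishes, the solution is constant afterwards. We may therefore compute where $I>0$.

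**The entropy identity.** Let $\Psi(w)=w\log w-w$. Up to an additive constant,
$$\mathcal H=\iint\Psi(u)+\int\Psi(s)-\beta^{-1}\Psi(F).$$
Since $\dot I=\int(Fs-v)\,d\pi$,
$$\dot{\mathcal H}=\int\big[\Psi(FK^*s)-\Psi(v)+(v-Fs)\log(Fs)\big]\,d\pi .$$
Zeros of $s$ cause no difficulty in the chain rule. For fixed $\theta$, the function $s$ is locally Lipschitz in $t$ and stays positive once positive, and $\partial_ts\,\log s$ is locally bounded above. Adding and subtracting $\Psi(Fs)$ gives
$$
\dot{\mathcal H}=-F\,\mathcal D(s)-\int\mathsf d(v,Fs)\,d\pi, \tag{16}
$$
where
$$\mathcal D(s)=\iint K(\theta,\theta')\,\mathsf d\big(s(\theta),K^*s(\theta')\big)\,\pi(d\theta)\,\pi(d\theta').$$
So $\mathcal H$ is nonincreasing. Since $\mathcal H\ge0$, both terms in (16) are integrable over $t\in[0,\infty)$.

**Consequences of the dissipation.** We use the inequality $\mathsf d(v,w)\ge(\sqrt v-\sqrt w)^2$. Since $|\dot I|\le\|v-Fs\|_1$ and $\|Fs\|_1\le\beta$, the Cauchy–Schwarz inequality gives
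$$
\int_{t-L}^t|\dot I|\longrightarrow0\qquad\text{as }t\to\infty,\text{ for each }L>0. \tag{17}
$$

Next, let $s_p\ge0$ be any sequence with $\int s_p\,d\pi\le1$ and $\mathcal D(s_p)\to0$. Since $K>0$, along a subsequence
$$\sqrt{s_p(\theta)}-\sqrt{K^*s_p(\theta')}\to0\qquad \pi\otimes\pi\text{-a.e.}$$
As $K^*s_p\le\bar K$, it follows that $K^*s_p(\theta')-K^*s_p(\theta'')\to0$ almost everywhere, and in $L^1$ by dominated convergence. Hence $\|K^*s_p-\int s_p\,d\pi\|_1\to0$ along this subsequence.

Thus, for each $\epsilon>0$, $\mathcal D(s(t))$ is bounded away from $0$ on the set
$$\mathcal B_\epsilon=\{t:\|K^*s(t)-S(t)\|_1>\epsilon\}.$$
By (16),
$$
\int_{\mathcal B_\epsilon}F\,dt<\infty . \tag{18}
$$

**The prevalence converges.** For $a<t$ we have $u(t,a,\cdot)=F(t-a)K^*s(t-a)$. By (17) and (18), $u(t)-F(t)S(t)\to0$ in $L^1$ on $\{a<T(\theta),\ a\le L\}$, for each $L$. The domain $\{a<T(\theta)\}$ has finite measure $\bar T$, and the bound on $\mathcal H$ makes the family $u(t)$ uniformly integrable. Therefore
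$$\|u(t)-F(t)S(t)\|_1\to0 .$$
Integrating gives $I-R_0^*I(1-I)\to0$. Since $I$ is continuous, it converges either to $0$ or to $1-1/R_0^*$.

**The endemic case.** Suppose $I\to1-1/R_0^*$. Then $u\to u_*=(1-1/R_0^*)/\bar T$ in $L^1$. Transport along characteristics gives
$$\int_t^{t+1}\|v-u_*\|_1\le\|u(t)-u_*\|_1+\int_t^{t+1}\|FK^*s-u_*\|_1\longrightarrow0 .$$
In the equation $\partial_ts=v-Fs$, the coefficient $F$ tends to $R_0^*u_*>0$. It follows that $s\to1/R_0^*$ in $L^1$.

**The extinction case.** Suppose $I\to0$. Choose $L$ and $\epsilon$ such that
$$\lambda:=\beta\Big((1-\epsilon)\int\min(T,L)\,d\pi-L\epsilon\Big)>1 .$$
Let $\mathcal N(t)=\int_0^tF=\beta\int_0^tI$. An infection with trait $\theta$ that starts before time $t-L$ lasts at least $\min(T(\theta),L)$ before time $t$. Using $S\to1$, (18) and $F\le\beta$, we get
$$\mathcal N(t)\ge\beta\int_0^{t-L}F\Big(\int\min(T,L)\,K^*s\,d\pi\Big)dt'\ge\lambda\,\mathcal N(t-L)-O(1)\ge\lambda\,\mathcal N(t)-O(1).$$
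So $\mathcal N$ is bounded, that is, $\int_0^\infty I\,dt<\infty$.

Finally, Jensen's inequality gives $\mathcal H\ge\mathsf d(S,1/R_0^*)$. So $I\to0$ is impossible when $\mathcal H(0)<\mathsf d(1,1/R_0^*)$. ∎
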